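\documentclass[12pt]{article}

\usepackage{a4,amsmath,amsfonts,amssymb,amsthm}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\glob}{glob}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Bounds for parafermion vertex operator algebras and the structure of orbifolds of bounded central charge}
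\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a structure theorem, valid in every central charge, for positive strongly rational vertex operator algebras with weakly group-theoretical module category. Each of them is an orbifold, by a finite group $F$, of a simple current extension of $K\otimes V_L$, where $V_L$ is a lattice vertex operator algebra and both $|F|$ and the global dimension of $K$ are bounded in terms of the central charge alone. The main step needs no assumption on the category: a positive strongly rational vertex operator algebra $V$ of central charge $c$ with $V_1=0$ has at most $\exp(O((c+1)^7))\sqrt{\glob V}$ simple currents. From this we obtain a bound for the parafermion subalgebra of an arbitrary positive strongly rational vertex operator algebra, and a Jordan theorem for finite automorphism groups.
\end{abstract}

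\section{Introduction}

Orbifolds and parafermion cosets are two basic sources of rational vertex operator algebras. Much of their theory has been developed one family at a time. For example, Jiang and Wang \cite{JW} computed the quantum dimensions and fusion rules of the $\Z_2$-orbifold of the parafermion vertex operator algebra $K(sl_2,k)$. Behind such computations lies a converse question, going back to Moore and Seiberg \cite{MS}: how far do the central charge and the module category force a vertex operator algebra to come from these constructions? Recently Riesen \cite{R} proved that every finite orbifold of a strongly rational vertex operator algebra is strongly rational. Answers to the converse question are known in special central charges. For $c=1$, a program pursued by Dong and Jiang \cite{DJ} was completed in \cite{GR}, \cite{X}: if the conformal weights are positive, the algebras are the rank one lattice algebras $V_L$, their orbifolds $V_L^+$, and three exceptional orbifolds. The holomorphic algebras with $c=24$ and $V_1\neq0$ are simple current extensions of a lattice algebra tensored with one of eleven parafermion algebras (see \cite{HM}).

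We show that this picture holds in every central charge for a large class of module categories. Let $V$ be a strongly rational vertex operator algebra of central charge at most $C$ whose nontrivial irreducible modules have positive conformal weights. Assume that its module category is weakly group-theoretical in the sense of \cite{ENO3}. This class contains all pointed categories, all twisted Drinfeld doubles of finite groups, and the module categories of all framed vertex operator algebras and of all finite orbifolds of lattice algebras. Our main result, Theorem \ref{thm:main}, states that
\[
V=U^F,\qquad U\ \text{a simple current extension of }K\otimes V_L,
\]
where $K_1=0$, and the order of $F$ and the global dimension of $K$ are bounded in terms of $C$ only. In particular $K$ lies in one of finitely many genera. So the lattice is the only way in which the module category can become large. This resembles Bieberbach's theorem that a crystallographic group contains a lattice of bounded index. As a consequence, a positive lower bound on the conformal weights leaves only finitely many module categories (Corollary \ref{cor:gap}).

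The proof rests on two results which hold for arbitrary module categories. Write $\glob V$ for the global dimension and $A(V)$ for the group of simple currents. Theorem \ref{thm:currents} says that, if $V_1=0$, the number of simple currents of conformal weight at most $H$ is bounded in terms of $c$ and $H$, and
\[
|A(V)|\leq\beta(c)\sqrt{\glob V},\qquad \beta(c)=\exp\big(O((c+1)^7)\big).
\]
Lattice algebras, for which $|A(V)|=\glob V$, show that a condition on $V_1$ is necessary. For general $V$, the commutant $K$ of a Cartan subalgebra of $V_1$ is the natural generalization of $K(\mathfrak g,k)$, and Theorem \ref{thm:para} gives
\[
\glob K\leq\beta(c)^2\big(\glob V/|A(V)|\big)^2 .
\]
The closest earlier general results known to us are those of Dong and Mason \cite{DM1}, who characterized lattice algebras by the equality of the rank of $V_1$ with the central charge and the effective central charge, and of Mason \cite{Ma}, who constructed a lattice subalgebra from $V_1$. There the weight one vectors are given. Here they have to be produced from the module category.

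Our strategy is the following. Four-point functions show that the conformal weights of simple currents satisfy a parallelogram inequality. Together with modular invariance, this implies that the simple currents of bounded weight form a set of small doubling. If this set is large, Freiman's theorem yields a large subgroup or a long arithmetic progression of simple currents of bounded weight. The progression is the main difficulty, since lattice algebras do contain long ones. When $V_1=0$, we make its members mutually local by adding two free bosons, one of them of negative norm. We then show that products of the resulting fields span too many states for a vertex operator algebra of central charge $c+2$. Applying Theorem \ref{thm:currents} to cyclic orbifolds leads to a Jordan theorem for automorphism groups (Theorem \ref{thm:jordan}). Natale's description \cite{N} of the core of a weakly group-theoretical category completes the proof.

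Here is the plan. Section 2 collects facts on extensions, parafermion subalgebras and cyclic orbifolds. In Section 3 we prove two inequalities for the conformal weights of simple currents. In Section 4 we bound the number of simple currents and the global dimension of the parafermion subalgebra. In Section 5 we treat finite orbifolds and prove the structure theorem.

\section{Preliminaries}

In this section we fix notation and state the results on module categories that we use.

A vertex operator algebra $V$ is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. We allow $V=\C\1$. The module category $\CC_V$ is then a modular tensor category \cite{Hu}, and the central charge $c$ and all conformal weights are rational. For $M$ in the set $\Irr V$ of irreducible modules, let $h(M)$ be the conformal weight, $\dim_{\CC}M$ the categorical dimension, and $d(M)\geq1$ the Frobenius--Perron dimension. Put
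\[
Z_M(t)=\tr_Me^{-2\pi tL(0)}\qquad(t>0).
\]
By \cite{Z} and \cite{Hu},
\begin{equation}\label{eq:S}
e^{\pi c/(12t)}Z_M(1/t)=e^{\pi ct/12}\sum_{N\in\Irr V}S_{M,N}Z_N(t),
\qquad S_{V,N}=\pm\frac{\dim_{\CC}N}{\sqrt{\dim\CC_V}},
\end{equation}
with a sign independent of $N$. If $J$ is a simple current with $\dim_{\CC}J=1$, then
\begin{equation}\label{eq:mon}
S_{J,N}=\mu(J,N)S_{V,N},
\end{equation}
where the monodromy $\mu(J,N)$ is a root of unity, multiplicative under fusion in each variable.

\begin{definition}
A strongly rational $V$ is \emph{positive} if $h(M)>0$ for every irreducible module $M\not\cong V$. We write $A(V)$ for the abelian group of simple currents, and set
\[
\glob V=\sum_{M\in\Irr V}d(M)^2,\qquad \iota(V)=\frac{\glob V}{|A(V)|}.
\]
\end{definition}

Thus $\iota(V)=1$ exactly when $\CC_V$ is pointed. If $V$ is positive, then $d(M)$ equals both $\dim_{\CC}M$ and the quantum dimension of $M$, and the sign in (\ref{eq:S}) is $+$ \cite{DJX}, \cite{DLN}. In that case $J\mapsto h(J)+\Z$ is a quadratic form on $A(V)$. Moreover, (\ref{eq:S}) and (\ref{eq:mon}) give
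\begin{equation}\label{eq:growth}
Z_V(t)=O(e^{\pi c/(12t)})\quad(t\to0),\qquad Z_J(t)\leq Z_V(t)\quad(J\in A(V)).
\end{equation}
In particular $c\geq0$.

The following theorem summarizes what we need from the theory of extensions \cite{KO}, \cite{HKL}, \cite{CKM}.

\begin{thm}\label{thm:ext}
Let $U$ be positive and strongly rational.

(1) Let $\Rep G\subseteq\CC_U$ be a Tannakian subcategory. Its regular algebra is a positive strongly rational extension $W$ of $U$, on which $G$ acts faithfully with $W^G=U$. The category $\CC_W$ is the de-equivariantization of the centralizer of $\Rep G$, and $\glob U=|G|^2\glob W$.

(2) In particular, a subgroup $I\leq A(U)$ with integral conformal weights gives the simple current extension $W=\bigoplus_{J\in I}J$, and $\glob U=|I|^2\glob W$. An irreducible $U$-module $X$ occurs in a $W$-module if and only if $\mu(J,X)=1$ for all $J\in I$. In that case $\bigoplus_{J\in I}J\boxtimes X$ is a $W$-module of quantum dimension $d(X)$, and it is irreducible if its summands are inequivalent.
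\end{thm}

Let $V$ be strongly rational. The Lie algebra $V_1$ is reductive \cite{DM1}. Fix a Cartan subalgebra $\h$, with the nondegenerate form given by $x_1y=(x,y)\1$. Let $M(1)$ be the Heisenberg algebra generated by $\h$, and $M(1,x)$ its Fock module of highest weight $x$. We call the commutant $K$ of $M(1)$ in $V$ the \emph{parafermion subalgebra}. For the simple affine algebra of level $k$ it is $K(\mathfrak g,k)$. The next theorem is due to \cite{Ma} and \cite{CKLR}; see \cite[Propositions 4.1 and 4.3]{HM}.

\begin{thm}\label{thm:dec}
The algebra $K$ is strongly rational and $K_1=0$. Its commutant is $V_L$, for a positive definite even lattice $L$ of full rank in $\h$. There are a lattice $P$ with $L\subseteq P\subseteq L^*$ and an injective homomorphism $x+L\mapsto K^x$ from $P/L$ to the group of simple currents of $K$ such that
\[
V=\bigoplus_{x+L\in P/L}K^x\otimes V_{x+L}=\bigoplus_{x\in P}K^x\otimes M(1,x).
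\]
\end{thm}

The grading by $P$ defines an action of the torus $T=\Hom(P,\C^\times)$ on $V$. Its elements are the inner automorphisms $e^{x_0}$, $x\in\h$.

Now let $V$ be positive, and let $g$ be an automorphism of order $n>1$. Put $\zeta=e^{2\pi i/n}$, and let $V^j$ be the $\zeta^j$-eigenspace of $g$. Then $U=V^0$ is strongly rational \cite{Mi}, \cite{CM}, and the $V^j$ form a group of simple currents of categorical dimension $1$ \cite{Mc}. For $M\in\Irr U$ define $s(M)\in\Z/n\Z$ by $\mu(V^1,M)=\zeta^{-s(M)}$. Induction is a ribbon functor from the subcategory $s=0$ to $\CC_V$, and $\dim\CC_U=n^2\glob V$ \cite{KO}, \cite{CKM}. Set
\[
\varphi_g(t)=\tr_V\big(g\,e^{-2\pi L(0)/t}\big)\big/Z_V(1/t).
\]
The positivity of orbifolds was conjectured by M\"oller \cite{Mo}. We include a proof of the case that we need.

\begin{prop}\label{prop:cyclic}
The orbifold $U=V^{\langle g\rangle}$ is positive, and for $s\in\Z/n\Z$,
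\begin{equation}\label{eq:phi}
|\varphi_{g^s}(t)|=\frac{\sum_{M\in\Irr U,\ s(M)=s}d(M)Z_M(t)}{\sum_{N\in\Irr V}d(N)Z_N(t)}.
\end{equation}
\end{prop}

\begin{proof}
Induction preserves both kinds of dimension, so $\dim_{\CC}=d$ on the subcategory $s=0$. If $s(M)=s(N)$, we apply this to $M\boxtimes N'$ and get $\dim_{\CC}M\dim_{\CC}N=d(M)d(N)$. Hence $\dim_{\CC}M=\pm d(M)$, with a sign depending only on $s(M)$. By (\ref{eq:mon}), $\sum_j\zeta^{js}S_{V^j,M}$ equals $nS_{U,M}$ if $s(M)=s$, and is zero otherwise. Now (\ref{eq:S}) for $U$ and for $V$ gives (\ref{eq:phi}).

Let $M\in\Irr U$ have $h(M)\leq0$. If $s(M)=0$, then $M$ lies in an irreducible $V$-module. That module must be $V$, so $M=U$.

Suppose that $s=s(M)\neq0$. The denominator in (\ref{eq:phi}) tends to $1$ as $t\to\infty$, and the numerator is at least $1$. So $|\varphi_{g^s}(t)|\to1$. Let $(p_j)$ be a limit point, as $t\to\infty$, of the probability vectors $(Z_{V^j}(1/t)/Z_V(1/t))_j$. Then $|\sum_j\zeta^{js}p_j|=1$. Since $\zeta^s\neq1$, no two consecutive $p_j$ are both nonzero.

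Choose lowest weight vectors $a\in V^1$ and $b\in V^{-1}$, of weight $m\geq1$, with $a_{2m-1}b=\1$. This is possible because the invariant form pairs $V^1$ with $V^{-1}$. The iterate formula for $(a_{2m-1}b)_{-1}$ reads
\[
\mathrm{id}_V=\sum_{i=0}^{2m-1}(-1)^i\binom{2m-1}{i}\big(a_{2m-1-i}b_{i-1}+b_{2m-2-i}a_i\big).
\]
So the operators $a_i$ and $b_{i-1}$, $0\leq i<2m$, have no common kernel. Therefore
\[
\dim V^j_l\leq\sum_{|e|\leq m}\big(\dim V^{j+1}_{l+e}+\dim V^{j-1}_{l+e}\big)
\]
for all $j$ and $l$, which gives $p_j\leq(2m+1)(p_{j+1}+p_{j-1})$. Taking $j$ with $p_j\neq0$, we reach a contradiction.
\end{proof}

By induction, every orbifold of a positive $V$ by a finite abelian group is positive.

\begin{lem}\label{lem:iota}
Let $V$ be positive and strongly rational. In the notation of Theorem \ref{thm:dec}, $K$ is positive of central charge $c-\rank L\geq0$, and
\[
\glob V=\glob K\cdot\det P,\qquad \iota(K)\leq\iota(V).
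\]
\end{lem}

\begin{proof}
Put $I=P/L$. The algebra $U=K\otimes V_L$ is the orbifold of $V$ by the dual group $\widehat I$. So $U$, and hence $K$, is positive. Theorem \ref{thm:ext} gives $\glob K\det L=|I|^2\glob V$, which is the first formula.

The group $I$ acts freely on $\Irr U$, because it translates the cosets of $L$. By Theorem \ref{thm:ext}(2), every simple current of $V$ is induced from an orbit of $|I|$ simple currents of $U$. So the kernel of the monodromy map $A(U)\to\widehat I$ has at least $|I||A(V)|$ elements. The modules $K\otimes V_{y+L}$, $y\in L^*$, show that this map is onto. Thus $|A(U)|\geq|I|^2|A(V)|$, and $\iota(K)=\iota(U)\leq\iota(V)$.
\end{proof}

\section{Conformal weights of simple currents}

In this section $V$ is positive and strongly rational, and $A(V)$ is written multiplicatively. We turn simple currents into local fields by adding free bosons, as in the construction of affine algebras from parafermions \cite{ZF}, \cite{DL}. We then count the zeros of a four-point function, which is the rank one case of the Wronskian method of \cite{MMS}.

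Let $\pi:\Z^r\to A(V)$ be a homomorphism. Let $Q:\Z^r\to\Q$ be a positive definite quadratic form such that $Q(x)+h(\pi(x))\in\Z$ for all $x$. Such forms exist: lift the coefficients of $-h\circ\pi$ from $\Q/\Z$ to $\Q$, taking the diagonal ones large. Put $(x,y)=Q(x+y)-Q(x)-Q(y)$. Then $\Lambda=\ker\pi$ is an even lattice with $\Z^r\subseteq\Lambda^*$, and the simple currents $\pi(x)\otimes V_{x+\Lambda}$ of $V\otimes V_\Lambda$ have integral weights. By Theorem \ref{thm:ext},
\begin{equation}\label{eq:E}
E(\pi,Q)=\bigoplus_{x\in\Z^r}E^x,\qquad E^x=\pi(x)\otimes M(1,x),
\end{equation}
is a strongly rational vertex operator algebra graded by $\Z^r$. The lowest weight of $E^x$ is the integer
\[
m(x)=h(\pi(x))+Q(x).
\]
The invariant form $\langle\cdot,\cdot\rangle$ pairs $E^x$ with $E^{-x}$. A \emph{top pair} of charge $x$ is a pair of lowest weight vectors $a\in E^x$, $a'\in E^{-x}$ with $\langle a',a\rangle\neq0$. These vectors are primary, so
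\begin{equation}\label{eq:top}
Y(a,z)a'=z^{-2m(x)}(\alpha\1+O(z)),\qquad\alpha\neq0,
\end{equation}
and likewise with $a$ and $a'$ exchanged.

\begin{lem}\label{lem:par}
For $J_1,J_2\in A(V)$ we have $h(J_1J_2)+h(J_1^{-1}J_2)\leq2h(J_1)+2h(J_2)$.
\end{lem}

\begin{proof}
Choose $\pi$, $Q$ and $x,y$ with $\pi(x)=J_1$ and $\pi(y)=J_2$. Let $(a,a')$ and $(b,b')$ be top pairs of charges $x$ and $y$. The function
\[
f(z)=\langle b',Y(a',1)Y(a,z)b\rangle
\]
is rational, with poles only at $0,1,\infty$. Its expansions at $1$ and at $\infty$ are $\langle b',Y(Y(a,z-1)a',1)b\rangle$ and $\langle b',Y(a,z)Y(a',1)b\rangle$. The intermediate states at $0$ and at $\infty$ lie in $E^{x+y}$ and $E^{y-x}$ respectively. Together with (\ref{eq:top}), this shows that $f\neq0$ and
\begin{equation}\label{eq:ord}
\begin{split}
\mathrm{ord}_0f&\geq m(x+y)-m(x)-m(y),\\
\mathrm{ord}_1f&=-2m(x),\\
\mathrm{ord}_\infty f&\geq m(y-x)+m(x)-m(y).
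\end{split}
\end{equation}
The three orders have sum at most $0$. So $m(x+y)+m(y-x)\leq2m(x)+2m(y)$. Subtracting the parallelogram identity for $Q$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:quarter}
If $V_1=0$, then $h(J)\geq\frac14$ for every nontrivial simple current $J$.
\end{lem}

\begin{proof}
Suppose that $h(J)<\frac14$. In the preceding proof take $r=1$, let $x=y$ be a generator with $\pi(x)=J$, and let $(b,b')=(a,a')$. Write $m=m(x)$. The right sides of (\ref{eq:ord}) add up to
\[
m(2x)-4m=h(J^2)-4h(J)>-1.
\]
This is an integer which is at most $0$, so it is $0$. Hence equality holds throughout (\ref{eq:ord}), and $f$ has no zeros outside $\{0,1,\infty\}$. That is,
\begin{equation}\label{eq:f}
f(z)=\alpha\langle a',a\rangle\,z^{2m}(z-1)^{-2m}.
\end{equation}
Since $V_1=0$, the weight one space of $E^0$ is spanned by $x(-1)\1$. We have $x(1)a_{2m-2}a'=(x,x)a_{2m-1}a'=\alpha(x,x)\1$, and so $a_{2m-2}a'=\alpha\,x(-1)\1$. Thus the expansion of $f$ at $1$ begins with
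\[
\alpha\langle a',a\rangle(z-1)^{-2m}\big(1+(x,x)(z-1)+\cdots\big).
\]
Comparison with (\ref{eq:f}) gives $2m=(x,x)=2Q(x)$. So $h(J)=0$, contrary to positivity.
\end{proof}

\section{Global dimensions of parafermion subalgebras}

In this section we bound the number of simple currents, and then the global dimension of the parafermion subalgebra. We begin with a tensor power argument, which turns the asymptotic growth of a vertex algebra into a bound in each weight.

\begin{lem}\label{lem:power}
Let $E=\bigoplus_{n,m\in\Z}E^n_m$ be a vertex algebra graded by a charge $n$ and a weight $m$. Assume that $E^0_m=0$ for $m<0$, that $E^0_0=\C\1$, and that for some $\gamma\geq0$,
\[
\sum_m\dim E^0_m\,e^{-2\pi tm}=O(e^{\pi\gamma/(12t)})\qquad(t\to0).
\]
Let $H>0$. Let $a^i\in E^{n_i}_{m_i}$ and $b^i\in E^{-n_i}_{m_i}$, $1\leq i\leq r$, satisfy $\sum_in_i=0$, $m_i\leq H$, and
\begin{equation}\label{eq:dual}
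Y(b^j,z)a^i\in z^{-m_i-m_j}\big(\delta_{ij}\1+zE[[z]]\big).
\end{equation}
Then $r\leq\exp(2\pi\sqrt{\gamma H/3})$.
\end{lem}

\begin{proof}
We may assume that $\gamma>0$. Taking $t=\sqrt{\gamma/(24N)}$ in the hypothesis gives
\begin{equation}\label{eq:N}
\sum_{m\leq N}\dim E^0_m=O\big(e^{2\pi\sqrt{\gamma N/6}}\big)\qquad(N\to\infty).
\end{equation}
Let $k$ be a multiple of $r$. Let $\mathcal I$ be the set of $k$-tuples $\bi=(i_1,\dots,i_k)$ in which each of $1,\dots,r$ occurs $k/r$ times. Then $|\mathcal I|\geq r^k/(k+1)^r$. All these tuples have total charge $0$ and the same total weight $p=\frac kr\sum_im_i$.

Let $\varepsilon:E\to\C$ be the coefficient of $\1$ with respect to the two gradings. For $\bi,\bj\in\mathcal I$ put
\[
G_{\bj\bi}(w,z)=\varepsilon\big(Y(b^{j_1},w_1)\cdots Y(b^{j_k},w_k)Y(a^{i_1},z_1)\cdots Y(a^{i_k},z_k)\1\big).
\]
We use the rationality, commutativity and associativity of such correlation functions \cite{FHL}, \cite{FB}. Each $G_{\bj\bi}$ is a rational function with poles only on the diagonals. By (\ref{eq:dual}), its pole along $w_s=z_{s'}$ has order at most $2H$. If we put $w_s=z_s+x$ for all $s$ and expand in $x$, then (\ref{eq:dual}) gives $G_{\bj\bi}=x^{-2p}(\delta_{\bj\bi}+O(x))$. So the matrix $G$ is generically invertible. Fix $2k$ distinct nonzero complex numbers $w_s,z_s$ for which $G(w,z)$ is invertible.

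Let $\Psi_{\bi,m}\in E^0_m$ be the value at $z$ of the weight $m$ component of
\[
Y(a^{i_1},z_1)\cdots Y(a^{i_k},z_k)\1 .
\]
We claim that the vectors $(\Psi_{\bi,m})_{m\leq2Hk^2}$, $\bi\in\mathcal I$, are linearly independent. Suppose that $\sum_{\bi}\lambda_{\bi}\Psi_{\bi,m}=0$ for all $m\leq2Hk^2$. Fix $\bj$, and consider the rational function
\[
F(u)=u^{-p}\sum_{\bi}\lambda_{\bi}G_{\bj\bi}(w/u,z).
\]
The restriction of $\varepsilon\circ Y(b^{j_1},w_1)\cdots Y(b^{j_k},w_k)$ to $E^0_m$ is homogeneous of degree $-m-p$ in $w$. So in the expansion of $F$ at $u=0$, the coefficient of $u^m$ is a linear function of $\sum_{\bi}\lambda_{\bi}\Psi_{\bi,m}$. Thus $F$ vanishes at $0$ to order greater than $2Hk^2$.

To expand at $u=\infty$, we let the fields of the $b^{j_s}$ act first on $\1$. The intermediate states in $E^0_m$ then contribute a multiple of $u^{-m}$. Since $m\geq0$, the function $F$ is regular at $\infty$. Its only poles are therefore among the points $w_s/z_{s'}$, and their total order is at most $2Hk^2$. It follows that $F=0$. At $u=1$ this says that $G(w,z)\lambda=0$. So $\lambda=0$, as claimed.

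By the claim and (\ref{eq:N}), $r^k/(k+1)^r=O(e^{2\pi k\sqrt{\gamma H/3}})$. Take $k$-th roots and let $k\to\infty$.
\end{proof}

\begin{lem}\label{lem:cardy}
Let $V$ be positive and strongly rational of central charge $c$. Then $\dim V_m\leq m\,e^{2\pi\sqrt{cm/3}}$ for $m\geq1$, and $Z_V(1)\leq2e^{\pi c/3}$.
\end{lem}

\begin{proof}
Let $\mathcal Q_m=V_m\cap\ker L(1)$. Since $L(1)V_1=0$, we have the orthogonal decomposition $V_m=\mathcal Q_m\oplus L(-1)V_{m-1}$. So the invariant form is nondegenerate on $\mathcal Q_m$. For $a,b\in\mathcal Q_m$ we have $b_{2m-1}a=(-1)^m\langle b,a\rangle\1$. By (\ref{eq:growth}), Lemma \ref{lem:power} applies to $E=E^0=V$ and to dual bases of $\mathcal Q_m$. It gives $\dim\mathcal Q_m\leq e^{2\pi\sqrt{cm/3}}$, and the first bound follows. For the second, use $\sqrt{cm/3}\leq m/2+c/6$.
\end{proof}

In the next two lemmas, $V$ is positive and strongly rational with $V_1=0$, and $H\geq0$. We put
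\[
A_H=\{J\in A(V)\mid h(J)\leq H\}.
\]
For the rest of this section, all implied constants are absolute.

\begin{lem}\label{lem:prog}
If $J^n\in A_H\setminus\{1\}$ for $1\leq n\leq R$, then $R\leq e^{O(c+H+1)}$.
\end{lem}

\begin{proof}
Let $N=\big\lceil\exp\big(2\pi\sqrt{(c+2)(H+1)/3}\big)\big\rceil$. By Heilbronn's theorem \cite{He}, for all real $\theta$ and $X\geq1$ there is a positive integer $l\leq X$ such that $l^2\theta$ is within $O(X^{-1/3})$ of an integer. So there are a positive integer $l=O(N^6)$ and $\delta\in\Q$ with
\[
h(J^l)\equiv\delta\pmod\Z,\qquad|\delta|<\frac1{16N^2}.
\]
It suffices to show that $R<2Nl$. Suppose not. The number
\[
m_n=h(J^{ln})-\delta n^2
\]
is an integer for all $n\in\Z$. If $1\leq|n|\leq2N$, then $|\delta n^2|<\frac14\leq h(J^{ln})\leq H$ by Lemma \ref{lem:quarter}. Hence
\begin{equation}\label{eq:mn}
1\leq m_n\leq H+1\qquad(1\leq|n|\leq2N).
\end{equation}

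Form $E=E(\pi,Q)$ as in (\ref{eq:E}), with $\pi(n)=J^{ln}$ and $Q(n)=(1-\delta)n^2$. Let $V_{\Z\nu}$ be the lattice vertex algebra with $(\nu,\nu)=-2$. Consider the vertex subalgebra
\[
\widetilde E=\bigoplus_{n\in\Z}\widetilde E^n\subseteq E\otimes V_{\Z\nu},\qquad\widetilde E^n=E^n\otimes M(1,n\nu).
\]
The lowest weight of $\widetilde E^n$ is $h(J^{ln})+Q(n)-n^2=m_n$. The algebra $\widetilde E^0$ is the tensor product of $V$ and a Heisenberg algebra of rank two. So $\widetilde E$ satisfies the assumptions of Lemma \ref{lem:power} with $\gamma=c+2$.

For $|n|\leq N$ choose a top pair $(v^n,v'^n)$ of charge $n$ in $E$, and put $a^n=v^n\otimes e^{n\nu}$ and $b^n=v'^n\otimes e^{-n\nu}$. By (\ref{eq:top}), we can scale $b^n$ so that $Y(b^n,z)a^n=z^{-2m_n}(\1+O(z))$. If $n\neq n'$, then
\[
Y(b^{n'},z)a^n\in z^{m_{n-n'}-m_n-m_{n'}}\widetilde E[[z]],
\]
and $m_{n-n'}\geq1$ by (\ref{eq:mn}). So (\ref{eq:dual}) holds. Lemma \ref{lem:power}, with $H+1$ in place of $H$, now gives $2N+1\leq N$, a contradiction.
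\end{proof}

\begin{lem}\label{lem:subgroup}
Every subgroup $\Gamma$ of $A(V)$ contained in $A_H$ has order at most $e^{O(c+H+1)}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:prog}, the exponent of $\Gamma$ is at most $e^{O(c+H+1)}$. Let $q$ be the quadratic form $h+\Z$ on $\Gamma$, and let $I$ be maximal among the subgroups on which $q$ vanishes. Lemma \ref{lem:cardy}, applied to the extension $W=\bigoplus_{J\in I}J$, gives
\[
|I|\leq e^{2\pi H}Z_W(1)\leq2e^{2\pi H+\pi c/3}.
\]
The orthogonal complement $I^\perp$ has index at most $|I|$ in $\Gamma$. By maximality, $q$ induces a form on $I^\perp/I$ which vanishes only at the identity. For odd $p$, its restriction to the $p$-torsion is a quadratic form over $\mathbb F_p$. For $p=2$ the same is true on a subgroup of index at most $2$ in the $2$-torsion, namely the kernel of $2q$. A quadratic form in three variables over a finite field has a nontrivial zero. So $I^\perp/I$ is generated by three elements, and its order is at most the cube of the exponent of $\Gamma$. The lemma follows from $|\Gamma|\leq|I|^2|I^\perp/I|$.
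\end{proof}

We need Freiman's theorem for abelian groups, due to Green and Ruzsa \cite{GrR}, in the quantitative form of Sanders \cite[Theorem 1.1]{S}. A \emph{proper symmetric coset progression} of dimension $r$ in an abelian group is a set
\[
\{\gamma J_1^{n_1}\cdots J_r^{n_r}\mid\gamma\in\Gamma,\ |n_i|\leq R_i\},
\]
where $\Gamma$ is a finite subgroup and all the listed products are distinct.

\begin{thm}[\cite{S}]\label{thm:sanders}
Let $X$ be a finite nonempty subset of an abelian group with $|XX|\leq\kappa|X|$. Then $XX^{-1}XX^{-1}$ contains a proper symmetric coset progression of dimension $O(\log^62\kappa)$ with at least $\exp(-O(\log^72\kappa))|X|$ elements.
\end{thm}

\begin{thm}\label{thm:currents}
There is an absolute constant $C_0$ with the following property. If $V$ is a positive strongly rational vertex operator algebra of central charge $c$ with $V_1=0$, then for all $H\geq0$,
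\begin{equation}\label{eq:AH}
|\{J\in A(V)\mid h(J)\leq H\}|\leq\exp\big(C_0(c+H+1)^7\big).
\end{equation}
Moreover, with $\beta(c)=\exp(C_0(c+1)^7)$,
\begin{equation}\label{eq:A}
|A(V)|\leq\beta(c)\sqrt{\glob V}.
\end{equation}
\end{thm}

\begin{proof}
Put $\Theta(t)=\sum_{J\in A(V)}Z_J(t)$ and $w_M=\sum_{J\in A(V)}S_{J,M}$. By (\ref{eq:mon}), $w_M$ is either $|A(V)|S_{V,M}$ or $0$. So $w_M\geq0$, and $w_V=|A(V)|/\sqrt{\glob V}$. All weights are nonnegative, so (\ref{eq:S}) gives
\begin{equation}\label{eq:theta}
\Theta(1)=\sum_Mw_MZ_M(1)\geq\frac{|A(V)|}{\sqrt{\glob V}}
\end{equation}
and
\[
\Theta(\tfrac12)=e^{\pi c/8}\sum_Mw_MZ_M(2)\leq e^{\pi c/8}\Theta(1).
\]
We may assume that $H\geq c/8+1$. The simple currents outside $A_H$ then contribute at most $e^{-\pi H}\Theta(\frac12)\leq\frac12\Theta(1)$ to $\Theta(1)$. By (\ref{eq:growth}) and Lemma \ref{lem:cardy},
\begin{equation}\label{eq:theta2}
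\Theta(1)\leq2|A_H|Z_V(1)\leq4e^{\pi c/3}|A_H|.
\end{equation}
Lemma \ref{lem:par} shows that $A_HA_H\subseteq A_{4H}$. Therefore
\[
|A_HA_H|\leq|A_{4H}|\leq e^{8\pi H}\Theta(1)\leq4e^{8\pi H+\pi c/3}|A_H|.
\]

Put $s=c+H+1$, and apply Theorem \ref{thm:sanders} to $X=A_H=A_H^{-1}$. We obtain a proper symmetric coset progression of dimension $O(s^6)$ with at least $e^{-O(s^7)}|A_H|$ elements. By Lemma \ref{lem:par}, it lies in $A_{16H}$. By Lemmas \ref{lem:prog} and \ref{lem:subgroup}, each $R_i$ and the order of $\Gamma$ are at most $e^{O(s)}$. So the progression has at most $e^{O(s^7)}$ elements, which proves (\ref{eq:AH}). Now (\ref{eq:A}) follows from (\ref{eq:theta}) and (\ref{eq:theta2}) with $H=c/8+1$, after enlarging $C_0$.
\end{proof}

\begin{thm}\label{thm:para}
Let $V$ be any positive strongly rational vertex operator algebra of central charge $c$, and let $K$ be its parafermion subalgebra. Then
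\[
\glob K\leq\beta(c)^2\iota(V)^2.
\]
If $V_1$ is semisimple, then $\glob V\leq2^c\beta(c)^2\iota(V)^2$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:iota} and Theorem \ref{thm:currents},
\[
\glob K=\iota(K)|A(K)|\leq\iota(V)\beta(c)\sqrt{\glob K}.
\]
This is the first assertion. Suppose that $V_1$ is semisimple. The levels of its simple ideals are positive integers \cite{DM2}. So the simple roots are vectors of $P$ with $(x,x)\leq2$, and they span $\h$. Hadamard's inequality gives $\det P\leq2^{\rank L}\leq2^c$, and we conclude by Lemma \ref{lem:iota}.
\end{proof}

\begin{rmk}
The algebras $K(sl_2,k)$ have $c<2$ and no vectors of weight one. They have $k$ simple currents, of weights $j(k-j)/k$ for $0\leq j<k$ (see \cite{JW}). So the total number of simple currents is not bounded in terms of $c$, although the number of those of weight at most $H$ is bounded, as (\ref{eq:AH}) requires.
\end{rmk}

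\section{The structure of orbifolds of bounded central charge}

In this section we first bound the finite automorphism groups of a parafermion subalgebra. We then prove the Jordan theorem and the structure theorem.

By Ocneanu rigidity \cite{ENO1}, there are only finitely many modular tensor categories of bounded Frobenius--Perron dimension. So for each $X$ there is $\epsilon(X)>0$ such that every positive strongly rational $U$ with $\glob U\leq X$ satisfies
\begin{equation}\label{eq:eps}
h(M)\geq\epsilon(X)\qquad(M\in\Irr U,\ M\not\cong U).
\end{equation}
Indeed, the twists $e^{2\pi ih(M)}$ lie in a finite set.

\begin{prop}\label{prop:aut}
Let $K$ be positive and strongly rational, with $K_1=0$, central charge at most $C$, and $\glob K\leq X$. Then the order of a finite subgroup $G$ of $\Aut K$ is bounded in terms of $C$ and $X$.
\end{prop}

\begin{proof}
In this proof, bounded means bounded in terms of $C$ and $X$.

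We first bound the order $n$ of an element $g\neq1$ of $G$. Let $U=K^{\langle g\rangle}$. The de-equivariantization $\FF$ of $\CC_U$ by $\Rep\langle g\rangle$ is a fusion category faithfully graded by $\langle g\rangle$, with trivial component $\CC_K$. The group $\langle g\rangle$ acts on $\FF$ preserving each component, and $\CC_U$ is the equivariantization of $\FF$ \cite{DGNO}. The components of $\FF$ define a homomorphism from $\langle g\rangle$ to the Brauer--Picard group of $\CC_K$, which is finite \cite{ENO2}. Its order $b$ is bounded, because there are finitely many possibilities for $\CC_K$.

A component indexed by an element of the kernel is equivalent to $\CC_K$ as a module category, and has the same Frobenius--Perron dimension. So it contains an invertible object. Thus the group $\widetilde A$ of invertible objects of $\FF$ has order at least $|A(K)|n/b$. The map $Y\mapsto Y^{-1}\otimes g(Y)$ sends $\widetilde A$ to $A(K)$, and its nonempty fibers are cosets of the subgroup fixed by $g$. So this subgroup has at least $n/b$ elements. Since $\langle g\rangle$ is cyclic, each of them has $n$ inequivalent equivariant structures. Hence $|A(U)|\geq n^2/b$.

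By Proposition \ref{prop:cyclic}, $U$ is positive. Also $U_1=0$ and $\glob U=n^2\glob K$. So Theorem \ref{thm:currents} gives $n^2/b\leq\beta(C)n\sqrt X$, and $n$ is bounded.

It follows that $\glob U$ is bounded. So (\ref{eq:eps}) holds for $U$, with some $\epsilon>0$ depending only on $C$ and $X$. Consider (\ref{eq:phi}) for $V=K$ and $s=1$. The denominator is at least $1$. At $t=1$ it equals $\sqrt{\glob K}\,Z_K(1)$, and the numerator is no larger. Therefore, for $t\geq1$,
\[
|\varphi_g(t)|\leq e^{-2\pi\epsilon(t-1)}\sqrt X\,Z_K(1).
\]
By Lemma \ref{lem:cardy}, there is a number $t_0$, depending only on $C$ and $X$, such that
\begin{equation}\label{eq:far}
|\varphi_g(t_0)|\leq\tfrac14\qquad(g\in G,\ g\neq1).
\end{equation}

By the same lemma, there is a bounded $m_0$ with $\sum_{m>m_0}\dim K_m\,e^{-2\pi m/t_0}\leq\frac18$, and the dimension $N$ of $\bigoplus_{m\leq m_0}K_m$ is bounded. Choose $G$-invariant Hermitian inner products on these $K_m$. This gives a homomorphism $\rho:G\to\mathrm U(N)$. If $\|\rho(g)-1\|\leq\frac14$ in operator norm, then
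\[
|1-\varphi_g(t_0)|\leq\tfrac14+2\cdot\tfrac18=\tfrac12,
\]
and so $g=1$ by (\ref{eq:far}). Thus $\rho$ embeds $G$ as a $\frac14$-separated subset of the compact group $\mathrm U(N)$. The size of such a subset is bounded.
\end{proof}

\begin{thm}\label{thm:jordan}
For all $C\geq0$ and $D\geq1$ there is a number $B(C,D)$ with the following property. Let $W$ be positive and strongly rational, with central charge at most $C$ and $\iota(W)\leq D$. Let $G$ be a finite subgroup of $\Aut W$.

(1) There is a Cartan subalgebra of $W_1$ whose torus $T$ contains a normal subgroup $G_0$ of $G$ of index at most $B(C,D)$.

(2) The algebra $U=W^{G_0}$ is a simple current extension of $K\otimes V_{L_0}$, where $K$ is the parafermion subalgebra of $W$ and $L_0$ is a positive definite even lattice. We have $W^G=U^{G/G_0}$ and $\glob K\leq\beta(C)^2D^2$.
\end{thm}

\begin{proof}
In this proof, bounded means bounded in terms of $C$ and $D$. The Lie algebra $W_1$ is reductive of rank at most $C$, so its dimension is bounded. By Jordan's theorem on finite linear groups, $G$ has a subgroup $G_1$ of bounded index whose image in $\mathrm{GL}(W_1)$ is abelian. A finite abelian group of automorphisms of a reductive Lie algebra preserves a Cartan subalgebra \cite{BM}. Choose such a subalgebra $\h$ for $G_1$, and let $K$, $L$, $P$ be given by Theorem \ref{thm:dec}.

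The group $G_1$ preserves $K$ and $L$. So we have a homomorphism
\[
G_1\longrightarrow\Aut K\times\mathrm O(L).
\]
By Theorem \ref{thm:para}, $\glob K\leq\beta(C)^2D^2$. The image in $\Aut K$ therefore has bounded order by Proposition \ref{prop:aut}. The order of $\mathrm O(L)$ is bounded by Minkowski's theorem on finite subgroups of $\mathrm{GL}_r(\Z)$. Hence the kernel $G_2$ has bounded index in $G$.

An element of $G_2$ fixes $K\otimes M(1)$ pointwise. So it acts on the irreducible module $K^x\otimes M(1,x)$, $x\in P$, by a scalar $\xi(x)$. Since $W$ is simple, $Y(a,z)b\neq0$ for all nonzero $a,b\in W$ \cite{DL}. Thus $\xi$ is a character of $P$, and $G_2\subseteq T$. The intersection $G_0$ of the conjugates of $G_2$ in $G$ satisfies (1).

Let $P_0\subseteq P$ be the sublattice of finite index on which all elements of $G_0$ are trivial, and let $L_0=L\cap P_0$. Then
\begin{equation}\label{eq:U}
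U=\bigoplus_{x\in P_0}K^x\otimes M(1,x)=\bigoplus_{x+L_0\in P_0/L_0}K^x\otimes V_{x+L_0},
\end{equation}
which proves (2).
\end{proof}

Recall from \cite{ENO3} that a fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to one obtained from vector spaces by a sequence of extensions by finite groups. The \emph{core} of a braided fusion category is the de-equivariantization of the centralizer of a maximal Tannakian subcategory. As a braided category it does not depend on the choice of this subcategory \cite{DGNO}.

\begin{thm}[\cite{N}]\label{thm:natale}
The core of a weakly group-theoretical braided fusion category is either pointed, or the Deligne product of a pointed category and an Ising category.
\end{thm}

We can now prove the structure theorem. Following \cite{Ho}, the \emph{genus} of a strongly rational vertex operator algebra is the pair consisting of its modular tensor category and its central charge.

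\begin{thm}\label{thm:main}
Let $V$ be a positive strongly rational vertex operator algebra of central charge at most $C$ whose module category is weakly group-theoretical. Then $V=U^F$, where

(1) $U$ is a simple current extension of $K\otimes V_L$, for a positive definite even lattice $L$;

(2) $K$ is positive and strongly rational, $K_1=0$, and $\glob K\leq4\beta(C)^2$;

(3) $F$ is a finite group of automorphisms of $U$, and $|F|\leq B(C,2)$.

\noindent In particular, $K$ belongs to a finite set of genera which depends only on $C$. If $\CC_V$ is pointed, one can take $F=1$.
\end{thm}

\begin{proof}
Let $\Rep G$ be a maximal Tannakian subcategory of $\CC_V$. By Theorem \ref{thm:ext}, $V=W^G$, where $W$ is positive and strongly rational and $\CC_W$ is the core of $\CC_V$. An Ising category has dimension $4$ and two invertible objects. So $\iota(W)\leq2$ by Theorem \ref{thm:natale}. Theorem \ref{thm:jordan} now gives (1)--(3), with $L=L_0$ and $F=G/G_0$.

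By (2), there are finitely many possibilities for $\CC_K$. This category determines the central charge of $K$ modulo $8$ \cite{DLN}, and that central charge lies in $[0,C]$. So there are finitely many possible genera. If $\CC_V$ is pointed, we apply Theorems \ref{thm:dec} and \ref{thm:para} to $V$ itself.
\end{proof}

\begin{cor}\label{cor:gap}
Let $C,\epsilon>0$. The positive strongly rational vertex operator algebras with weakly group-theoretical module category, central charge at most $C$, and $h(M)\geq\epsilon$ for all nontrivial irreducible modules $M$, lie in finitely many genera.
\end{cor}

\begin{proof}
We may assume that $\epsilon\leq1$. Write $V=U^F$ as above, with $U$ as in (\ref{eq:U}). For $y$ in the dual lattice $P_0^*$, the module $K\otimes V_{y+L_0}$ has trivial monodromy with all summands of (\ref{eq:U}). So it occurs in a $U$-module, which is also a $V$-module. It contains a vector of weight $(y,y)/2$. Hence $(y,y)\geq2\epsilon$ for all nonzero $y\in P_0^*$.

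Since $\rank P_0\leq C$, Minkowski's convex body theorem bounds $\det P_0=1/\det P_0^*$ from above in terms of $C$ and $\epsilon$. By Theorem \ref{thm:ext},
\[
\glob V=|F|^2\glob U=|F|^2\glob K\cdot\det P_0 .
\]
So $\glob V$ is bounded, and we conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:group}
Let $V$ be as in Theorem \ref{thm:main}, and let $\Rep\Gamma$ be a Tannakian subcategory of $\CC_V$. Then $\Gamma$ has an abelian normal subgroup of index at most $B(C,2)$ which is generated by at most $C$ elements.
\end{cor}

\begin{proof}
Choose the maximal Tannakian subcategory $\Rep G$ so that it contains $\Rep\Gamma$. Then $\Gamma$ is a quotient of $G$. The subgroup $G_0$ lies in a torus of rank at most $C$, so its image in $\Gamma$ has the stated properties.
\end{proof}

\begin{rmk}
The assumption on the category in Theorem \ref{thm:main} cannot be omitted. The conclusion allows only finitely many central charges below $C$, whereas the $\Z_2$-orbifolds $K(sl_2,k)^\sigma$ of \cite{JW} have the central charges $2(k-1)/(k+2)<2$. For $k=4$ the orbifold is $V_{\Z\alpha}^+$ with $(\alpha,\alpha)=24$ \cite{JW}, which is the case $K=\C\1$, $|F|=2$ of the theorem.
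\end{rmk}

\begin{rmk}
Theorem \ref{thm:main} bounds the genus of $K$. We do not prove here that each genus contains only finitely many isomorphism classes, and our bound for $|F|$ is not explicit. It would be interesting to know whether Corollary \ref{cor:gap} holds for arbitrary module categories.
\end{rmk}

\end{document}
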